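\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nnb{\nonumber}
\newcommand{\Lu}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\ab}[1]{\langle #1\rangle}

\title{\boldmath $R_\xi$ gauges and a complete operator reduction for effective theories with gravity and nonlinear symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We consider four-dimensional effective theories of scalars, fermions, gauge bosons and gravity, with a gauge group that may act nonlinearly. At any order of the effective expansion, we bring the Lagrangian to a form that admits $R_\xi$ gauges with the standard mass relations in all its Minkowski, de Sitter and anti-de Sitter vacua at once. The reduction covers vertices with any number of legs, and we determine its ambiguity exactly: it is generated by four types of currents. One of them removes a CP-odd operator from the three-point sector of the geometric Standard Model Effective Field Theory at each even dimension from eight on. The same calculation proves, in four dimensions, the conjecture that the correction term in the Hilbert series for Goldstone bosons stops at dimension four.}

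\begin{document}
\maketitle

\section{Introduction} \label{sec:intro}

When a scalar field in an Effective Field Theory (EFT) acquires a Vacuum Expectation Value (VEV), operators of every dimension can contribute to the propagators and to vertices with few legs. Which of them actually do so depends on the operator basis. The choice of basis therefore decides whether a simple gauge fixing exists, and how many parameters enter a given process.

For the Standard Model Effective Field Theory (SMEFT) at dimension six, $R_\xi$ gauges were constructed in Refs.~\cite{Dedes,HPT}. Misiak, Paraskevas, Rosiek, Suxho and Zglinicki~\cite{MPRSZ} extended them to arbitrary dimension and to any linearly realized gauge group in flat spacetime. They used the Equations of Motion (EOM) to show that only the potential and two matrices $J[\Phi]$ and $K[\Phi]$ matter for the bosonic bilinear terms. The geometric SMEFT~\cite{geo,Talbert,AM} carries such a reduction to three-point vertices for the Standard Model fields and sterile neutrinos, again without gravity. Anselmi~\cite{Anselmi1,Anselmi2} showed how to keep the propagators of gravity and matter free of higher derivatives on a space whose constant curvature is set by a given cosmological constant.

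At a fixed operator dimension, non-redundant bases can be obtained from Hilbert series and on-shell amplitudes~\cite{HLMM,HM,Li}, also with gravity~\cite{RSW}. To resum the VEV, however, undifferentiated scalars must be treated as arguments of coefficient functions, and only their derivatives as building blocks. The same is true of Goldstone bosons. The conformal representation theory that controls integration by parts in Ref.~\cite{HLMM} then does not apply. The exceptional relations have been listed by hand~\cite{GrafHEFT}, and their absence above dimension four has been conjectured~\cite{HLMM,GrafChPT}.

Here we treat an arbitrary compact gauge group acting on an arbitrary scalar manifold, together with fermions and dynamical gravity. We prove three statements.
\begin{itemize}
\item[(I)] To any fixed order, the Lagrangian can be brought to a normal form whose Lorentz structures do not depend on the model or on the vacuum. The part relevant for two- and three-point vertices is given in Eq.~\eqref{normal}.
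\item[(II)] The only redundancies among normal operators, for any number of legs, come from the four currents in Eq.~\eqref{four}. Once they are used, no other change of basis can move an operator to a higher multiplicity.
\item[(III)] Every critical point of the reduced potential gives a maximally symmetric solution of the reduced theory. Whenever its kinetic terms are positive, it admits $R_\xi$ gauges with no tree-level mixing and with the usual mass relations.
\end{itemize}
Statements (I) and (III) contain the result of Ref.~\cite{MPRSZ} and the classification of Ref.~\cite{geo} as special cases. We know of no earlier counterpart of (II). As in Ref.~\cite{MPRSZ}, all the statements concern the tree-level Lagrangian.

Statements (I) and (II) are derived in Sections~\ref{sec:or} and~\ref{sec:rr}, and (III) in Sections~\ref{sec:gf} and~\ref{sec:gs}. Section~\ref{sec:sum} is a summary. Appendix~\ref{app:bb} establishes the properties of our building blocks. Appendix~\ref{app:cf} contains the algebraic calculation behind (II) and the proof of the Hilbert series conjecture. Electroweak examples are given in Appendix~\ref{app:ew}.

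\section{Reduction of the operator basis} \label{sec:or}

We work in four dimensions with the signature $(-+++)$. The real scalars $\Phi^i$ are coordinates on a manifold $\cM$, as in Ref.~\cite{AJM}. The gauge group $G$ acts on $\cM$ through vector fields $t_a$ with $[t_a,t_b]=f^{abc}t_c$, and
\be
D_\mu\Phi^i=\partial_\mu\Phi^i+A^a_\mu t^i_a(\Phi)\,,\qquad
F^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu-f^{abc}A^b_\mu A^c_\nu\,.
\ee
A linear realization corresponds to $t_a=iT^a\Phi$. The Weyl fermions $\psi$ form a unitary representation of $G$. The Weyl tensor is denoted by $C$, and the left-handed parts of $F$ and $C$ by $F_L$ and $C_L$. By a {\em coefficient} we mean a smooth $G$-equivariant tensor field on $\cM$, which may carry gauge and flavour indices.

The Lagrangian is $\Lu=\Lu_0+\sum_{k\ge1}\epsilon^k\Lu_k$, truncated at an arbitrary fixed order. Its leading term has the form
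\bea
\Lu_{\rm min}&=&\frac{M_P^2}{2}R-V-\frac12K_{ij}D_\mu\Phi^iD^\mu\Phi^j
-\frac14J_{ab}F^a_{\mu\nu}F^{b\,\mu\nu}-\frac14\theta_{ab}F^a_{\mu\nu}\widetilde F^{b\,\mu\nu}\nnb\\
&&+\,\psi^\dagger\bar\sigma^\mu\Omega_i\psi\,D_\mu\Phi^i
+\frac12\left(i\psi^\dagger\bar\sigma^\mu\nabla_\mu\psi-\psi^TY\psi+{\rm h.c.}\right),\label{Lmin}
\eea
with arbitrary coefficients $V_0,K_0,J_0,\theta_0,\Omega_0,Y_0$, of which $K_0$ and $J_0$ are positive definite.\footnote{A positive $\Phi$-dependent factor in front of $R$ is first removed by a Weyl rescaling. For a theory without gravity, one omits the curvatures and the Einstein equation throughout.} The derivative $\nabla$ contains the spacetime connection, the gauge connection and the Levi-Civita connection of $K_0$.

Each $\Lu_k$ is a finite sum of gauge- and Lorentz-invariant monomials. A monomial is a coefficient times a product of {\em objects}, namely of $D\Phi$, $\psi$, $\psi^\dagger$, $F$, curvature tensors and their multiple covariant derivatives. The parameter $\epsilon$ may count powers of $1/\Lambda$ or chiral orders, so the VEV need not be small. Terms that are invariant only up to a total derivative are not considered. Correspondingly, we integrate by parts only with gauge-invariant currents built of the same ingredients, which means that topological densities count as operators.

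Equality modulo the EOM of $\Lu_0$ and their derivatives is denoted by $\approx$. We assign the weights
\be
w(\Phi)=0\,,\quad w(\psi)=\tfrac12\,,\quad w(D\Phi)=w(F)=w(\nabla)=1\,,\quad w({\rm curvature})=2\,.
\ee
A monomial of weight $w$ with $n$ objects has {\em type} $(w,n)$. A type $(w',n')$ is {\em lower} than $(w,n)$ if $w'<w$, or if $w'=w$ and $n'>n$. Since $n\le2w$, only finitely many types lie below a given one.

In two-component notation, we call {\em letters} the totally symmetrized parts of $\nabla^kD\Phi$, $\nabla^k\psi$, $\nabla^kF_L$, $\nabla^kC_L$ for $k\ge0$, and their conjugates. Two facts are proved in Appendix~\ref{app:bb}.
\begin{itemize}
\item[(A1)] Modulo the EOM and terms of lower type, each object equals its letter, while the Ricci tensor and its derivatives vanish. By iteration, every operator is $\approx$ a polynomial in letters.
\item[(A2)] This polynomial is unique.
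\end{itemize}

As in the on-shell constructions~\cite{HM,Li}, we represent the undotted and dotted indices of the $i$-th letter in a monomial by commuting spinors $\lambda_i$ and $\lt_i$, and put $p_i=\lambda_i\lt_i$. The letters of a field of helicity $s$ then correspond to the space $\cN_s$ of polynomials with $\deg\lambda-\deg\lt=2s$ and {\em no constant term}. The last condition matters only for scalars, and expresses the fact that $\Phi$ itself is not a letter. An $n$-letter term is a coefficient $c$ times a Lorentz-covariant polynomial $X$ with components in $\cN=\cN_{s_1}\otimes\ldots\otimes\cN_{s_n}$, with the appropriate (anti)symmetrization over identical fields understood. A derivative acting on $c$ produces an additional letter. Thus (A1) gives
\be\label{lead}
\nabla_\mu(c\,X)\approx c\,P_\mu X+\mbox{lower types}\,,\qquad P=p_1+\ldots+p_n\,.
\ee

For each $\cN$ and each weight, we choose a subspace $\cB$ such that
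\be\label{compl}
\{\mbox{Lorentz scalars in }\cN\}=\cB\,\oplus\,\{P_\mu X^\mu:~X^\mu\mbox{ a Lorentz vector with components in }\cN\}\,.
\ee
By averaging the projector over a finite group, we make these choices compatible with permutations of the letters and with complex conjugation. They do not depend on $G$, $\cM$ or $\Lu_0$. Sums of terms $c\,X$ with $X\in\cB$ will be called {\em normal}. Any operator $Q$ satisfies
\be\label{red}
Q\approx Q_{\rm normal}+\nabla_\mu j^\mu\,.
\ee
Indeed, we split its highest-type part according to Eq.~\eqref{compl}, trade the second piece for a divergence and lower types using Eq.~\eqref{lead}, and repeat.

Let us find $\cB$ for $n\le3$. Lorentz scalars are spanned by monomials in the brackets $\ab{ij}$ and $[ij]$. A monomial with the right helicities belongs to $\cN$ precisely when it involves every label. Products of the undifferentiated letters $D\Phi,\psi,F_L,C_L$ and their conjugates have the smallest weight in their $\cN$, so they always belong to $\cB$. We shall see that nothing else does for $n\le3$.

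For $n=0$ we get the potential, and for $n=1$ there are no scalars. For $n=2$ the monomials are $\ab{12}^a[12]^b$. Since $\ab{12}[12]\propto P^2$, those with $a,b\ge1$ have the form $P\cdot X$ unless $a=b=1$. We are left with $(D\Phi)^2$, $\psi^2$, $F_L^2$, $C_L^2$ and their conjugates.

For $n=3$, consider first a monomial that contains both kinds of brackets. As it involves all three labels, it has a factor
\be
\ab{ij}[jk]\propto\langle i|P|k]\qquad\mbox{with distinct }i,j,k\,.
\ee
It is thus of the form $P\cdot X$, unless the label $j$ occurs nowhere else. In the latter case it equals $\ab{13}[32]\ab{12}^a[12]^b$ after relabelling. If $a\ge1$, we apply the same argument to the factor $\ab{12}[23]$, which leaves only $(a,b)=(1,0)$. Similarly, $b\ge1$ leaves only $(0,1)$. Together with $(0,0)$, the surviving structures are $F_L(D\Phi)^2$, its conjugate, and $\psi^\dagger\psi D\Phi$.

A monomial with angle brackets only contains undifferentiated $\psi$, $F_L$ and $C_L$, which carry 1, 2 and 4 indices. The total number of indices must be even and the triangle inequalities must hold. This allows $\psi^2F_L$, $F_L^3$, $F_L^2C_L$, $F_LC_L^2$ and $C_L^3$. The fourth of these, $\ab{12}\ab{13}\ab{23}^3$, is odd under the exchange of the two Weyl tensors and drops out. Square brackets give the conjugates.

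One operator on our list, $C^{\mu\nu\rho\sigma}C_{\mu\nu\rho\sigma}$, would put four derivatives into the graviton kinetic term. To avoid this, we define
\be
\kappa(\Phi)=\frac{V(\Phi)}{3M_P^2}\,,\qquad
\hat R_{\mu\nu\rho\sigma}=R_{\mu\nu\rho\sigma}-\kappa(\Phi)\,(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho})\,,
\ee
\be\label{Ehat}
\hat E\equiv\hat R_{\mu\nu\rho\sigma}^2-4\hat R_{\mu\nu}^2+\hat R^2
=C^2-2\hat R_{\mu\nu}^2+\frac23\hat R^2
=E-4\kappa\,(R-6\kappa)\,,
\ee
where $E$ is the Gauss--Bonnet density. For a constant $\kappa$, such shifted curvatures were used in Refs.~\cite{Anselmi1,Anselmi2}. Making $\kappa$ a function of $\Phi$ will allow one Lagrangian to serve all the vacua. For $V=V_0$, the Einstein equation expresses $\hat R_{\mu\nu}$ through terms of weight at most two with at least two letters. Hence $\hat E-C^2$ has at least four letters, and is of lower type than $C^2$. We may therefore use $\hat E$ in place of $C^2$ in the derivation of Eq.~\eqref{red}. From now on, the definition of normal operators includes this replacement.

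\medskip\noindent{\bf Statement I.} {\em To any fixed order in $\epsilon$, a local covariant field redefinition brings the Lagrangian, up to a divergence, to the form}
\bea
\Lu&=&\Lu_{\rm min}+\gamma\,\hat E+\tilde\gamma\,C_{\mu\nu\rho\sigma}\widetilde C^{\mu\nu\rho\sigma}
+\Big(k_{aij}F_L^{a\,\mu\nu}D_\mu\Phi^iD_\nu\Phi^j+\psi^Td_a\sigma_{\mu\nu}\psi\,F_L^{a\,\mu\nu}\nnb\\
&&+\;z_{abc}F_L^aF_L^bF_L^c+z_{ab}\,C_LF_L^aF_L^b+z\,C_L^3+{\rm h.c.}\Big)+\Lu_{\ge4}\,,\label{normal}
\eea
{\em where $\Lu_{\ge4}$ is normal and has at least four letters in each term. All the coefficients depend on $\Phi$ and $\epsilon$, the constant $M_P$ is unchanged, and $\hat E$ is built with the full potential $V$.}\medskip

The Lorentz contractions left implicit in Eq.~\eqref{normal} are unique. To prove the statement, suppose that $\Lu$ has the required form up to a remainder $\epsilon^kQ+{\mathcal O}(\epsilon^{k+1})$. By Eq.~\eqref{red} and integration by parts,
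\be
Q=Q_{\rm normal}+\nabla_\mu j^\mu+Z^A{\mathcal E}_A\,,
\ee
where ${\mathcal E}_A$ are the Euler--Lagrange expressions of $\Lu_0$, and $Z^A$ are covariant. We move the fields along the flow of $-Z^A$ for a time $\epsilon^k$, and expand the result in $\epsilon$. This is a local covariant redefinition (cf.\ Ref.~\cite{CPV}). It cancels $\epsilon^kZ^A{\mathcal E}_A$, and otherwise produces only invariant operators of higher order. The term $\epsilon^kQ_{\rm normal}$ is absorbed into the coefficients in Eq.~\eqref{normal}. Since $\gamma$ and $V-V_0$ are ${\mathcal O}(\epsilon)$, using the updated potential in $\hat E$ affects higher orders only. This completes the induction.

\section{Residual redundancies} \label{sec:rr}

The normal operator in Eq.~\eqref{red} is not quite unique. Consider the currents
\be\label{four}
j_0^\mu=\zeta_iD^\mu\Phi^i+\psi^\dagger\bar\sigma^\mu u\,\psi
+\left(\rho_{ai}F_L^{a\,\mu\nu}D_\nu\Phi^i+{\rm h.c.}\right)
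+\frac{1}{3!}\,\omega_{ijk}\,\varepsilon^{\mu\nu\rho\sigma}D_\nu\Phi^iD_\rho\Phi^jD_\sigma\Phi^k\,,
\ee
where $\zeta$ is a one-form on $\cM$, $u$ is hermitian, $\rho$ is complex and $\omega$ is a three-form. The EOM, the Bianchi identity and $2\nabla_{[\mu}D_{\nu]}\Phi=F^a_{\mu\nu}t_a$ eliminate all the differentiated letters from $\nabla_\mu j_0^\mu$. This divergence is therefore a normal operator.

The first two currents correspond to reparametrizations of $\cM$ and to $\Phi$-dependent unitary rotations of $\psi$. For the third one,
\bea
\nabla_\mu\left(\rho_{ai}F_L^{a\,\mu\nu}D_\nu\Phi^i\right)&=&
\partial_j\rho_{ai}\,F_L^{a\,\mu\nu}D_\mu\Phi^jD_\nu\Phi^i+\frac12\rho_{ai}t^i_b\,F_L^{a\,\mu\nu}F^b_{L\,\mu\nu}\nnb\\
&&+\;\rho_{ai}D_\nu\Phi^i\,\nabla_\mu F_L^{a\,\mu\nu}\,.\label{rho}
\eea
The fourth one is best written with differential forms, in which $d\Phi$ is replaced by $D\Phi$:
\be\label{omega}
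d\,[\omega(D\Phi)]=(d\omega)(D\Phi)+F^a\wedge(\iota_{t_a}\omega)(D\Phi)\,.
\ee
Altogether, $j_0$ can change only the coefficients in $\Lu_{\rm min}$, the tensor $k_{aij}$, and the four-form that multiplies $\varepsilon^{\mu\nu\rho\sigma}(D\Phi)^4$ in $\Lu_{\ge4}$.

We also want to know whether an operator can be moved to vertices with more legs. Let $\cV$ be a $G$-invariant set of critical points of $V_0$, such as a single gauge orbit or a whole moduli space. Each of its points gives a maximally symmetric solution for $\Lu_0$, on which all the letters vanish. We say that an expression has {\em order} $\ge m$ if, when it is written in letters, the coefficient of each term with $n<m$ letters vanishes on $\cV$ together with its first $m-n-1$ derivatives. Orders add under multiplication. In particular, any product of $m$ covariant factors that vanish in these vacua has order $\ge m$.

\medskip\noindent{\bf Statement II.} {\em Let $Q$ be a normal operator.}
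\begin{itemize}
\item[(a)] {\em If $Q\approx\nabla_\mu j^\mu$ for some current $j$, then $Q\approx\nabla_\mu j_0^\mu$ for a current of the form~\eqref{four}.}
\item[(b)] {\em If $Q-\nabla_\mu j^\mu$ has order $\ge m$ for some $j$, then so does $Q-\nabla_\mu j_0^\mu$ for a current of the form~\eqref{four}.}
\end{itemize}

The proof relies on the following fact, derived in Appendix~\ref{app:cf}.
\begin{itemize}
\item[(B)] A Lorentz vector $X^\mu$ with components in $\cN$ that satisfies $P_\mu X^\mu=0$ is a combination of the structures in Eq.~\eqref{four} and a term $P_\nu\beta^{\mu\nu}$, where $\beta$ is an antisymmetric Lorentz tensor with components in $\cN$.
\end{itemize}

We begin with (b). Differentiation does not decrease the order. When $\nabla$ acts on a coefficient, it reduces its order of vanishing by at most one, and supplies a letter. When it acts on a letter, the result is a polynomial in letters whose letter-free term vanishes on $\cV$, as one sees by evaluating it on the vacuum solutions. Thus we can consistently discard all terms of order $\ge m$, in both operators and currents. By (A2), the remaining terms can be compared type by type. The highest-type part of a normal operator still has its Lorentz structures in $\cB$, because $\gamma(\hat E-C^2)$ is discarded whenever $\gamma C^2$ is.

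Let $(w,n)$ be the highest type in $j$. We write the corresponding (anti)symmetrized part of $j$ as $\sum_\alpha c_\alpha X_\alpha^\mu$, with coefficients $c_\alpha$ that are linearly independent modulo the discarded ones. By Eq.~\eqref{lead}, $Q$ has no terms above the type $(w+1,n)$, and its part of this type is $\sum_\alpha c_\alpha\,P\cdot X_\alpha$. It has to lie in both summands of Eq.~\eqref{compl}, so $P\cdot X_\alpha=0$ for each $\alpha$. Now (B) and Eq.~\eqref{lead} give
\be
j^\mu\approx j_0^\mu+\nabla_\nu\Big(\sum_\alpha c_\alpha\beta_\alpha^{\mu\nu}\Big)+j'^\mu\,,
\ee
where $j'$ contains lower types only, and real parts are understood. The middle term is identically conserved. Hence the normal operator $Q-\nabla\cdot j_0$ satisfies our assumption with $j'$ in place of $j$. After finitely many steps no current is left, which proves (b). The same argument with nothing discarded proves (a).

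Statement II describes all the freedom in Eq.~\eqref{red}, and thus in each step of the induction in Section~\ref{sec:or}. The contributions of a given operator to $\gamma$, $\tilde\gamma$, $d_a$, the three $z$ tensors, and every coefficient in $\Lu_{\ge4}$ other than the four-form are uniquely determined functions on $\cM$. No relation connects these towers of operators at any dimension.

\section{Gauge fixing} \label{sec:gf}

Let $v$ be a critical point of the full potential $V$ in Eq.~\eqref{normal}. In this section and the next one, $J$, $K$, $Y$, $\kappa$ and the matrix $t=(t^i_a)$ written without arguments are evaluated at $v$. We define
\be
M_v^2=M_P^2-8\,\gamma(v)\,\kappa\,.
\ee

\medskip\noindent{\bf Statement III.} {\em The configuration $\Phi=v$, $A=\psi=0$ with a metric $\bar g$ of constant curvature $\kappa$ solves the EOM of the Lagrangian~\eqref{normal}. If $J$, $K$ and $M_v^2$ are positive, the gauge fixing~\eqref{Lgf} leaves no bilinear mixing among the scalar, vector and metric fluctuations. The squared masses of the would-be Goldstone bosons and of the Yang--Mills ghosts equal $\xi$ times those of the corresponding gauge bosons.}\medskip

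All the letters and $\hat R_{\mu\nu\rho\sigma}$ vanish on this configuration. Each term in Eq.~\eqref{normal} other than $\frac12M_P^2R-V$ contains at least two vanishing factors, and has no first variation. The remaining terms are stationary because $\partial_iV(v)=0$ and $V(v)=3M_P^2\kappa$. This proves the first claim.

Next, we write $\Phi=v+\varphi$ in any chart, and $g_{\mu\nu}=\bar g_{\mu\nu}+2h_{\mu\nu}/M_v$. The local Lorentz symmetry is fixed algebraically by keeping the vierbein fluctuation symmetric. Terms with three or more letters are at least cubic in the fluctuations. In terms with two vanishing factors, we can evaluate the coefficients at $v$. The bilinear parts of the $\theta$ and $\tilde\gamma$ terms are then total derivatives. Moreover, $\kappa(\Phi)=\kappa+{\mathcal O}(\varphi^2)$ at {\em every} critical point. Thus the last form of $\hat E$ in Eq.~\eqref{Ehat} gives
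\be
\frac{M_P^2}{2}R-V+\gamma\hat E=\frac{M_v^2}{2}(R-6\kappa)-\frac12\varphi^TV''\varphi+\gamma(v)E+\ldots\,,
\ee
where $V''$ is the Hessian at $v$, and the ellipses stand for cubic and higher terms. The term $\gamma(v)E$ is topological. Consequently, the graviton has the Einstein kinetic term, and does not mix with the scalars.

From here on, $\nabla$, $\Box$, index contractions and the volume element refer to $\bar g$ alone. With $A_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, the scalar and vector bilinear terms are
\be\label{bil}
-\frac14A_{\mu\nu}^TJA^{\mu\nu}-\frac12(\partial_\mu\varphi+tA_\mu)^TK(\partial^\mu\varphi+tA^\mu)-\frac12\varphi^TV''\varphi\,.
\ee
We add the gauge-fixing term
\be\label{Lgf}
\Lu_{GF}=-\frac{1}{2\xi}\,\cG^TJ\,\cG-\frac{1}{\xi_g}\,\cG_\mu\cG^\mu\,,
\ee
\be
\cG=\nabla^\mu A_\mu+\xi J^{-1}t^TK\varphi\,,\qquad
\cG_\mu=\nabla^\nu h_{\mu\nu}-\frac12\nabla_\mu h\,,
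\ee
where $h=h^\mu{}_\mu$. The first functional is that of Ref.~\cite{MPRSZ} with $iT^av$ replaced by $t_a(v)$, and the second is the de Donder one. After integration by parts, the mixing term in Eq.~\eqref{bil} is $(\nabla^\mu A_\mu)^Tt^TK\varphi$. It cancels against the cross term in Eq.~\eqref{Lgf}.

For the diagonalization we follow Ref.~\cite{MPRSZ}, and use the singular value decomposition
\be\label{svd}
K^{\frac12}\,t\,J^{-\frac12}=U^T\Sigma\,O\,,\qquad \phi=UK^{\frac12}\varphi\,,\qquad W_\mu=OJ^{\frac12}A_\mu\,,
\ee
with orthogonal $U$ and $O$, and a rectangular diagonal $\Sigma$. Differentiating $t^i_a\partial_iV=0$ at $v$ gives $V''t=0$. Hence the matrix $m_H^2=UK^{-\frac12}V''K^{-\frac12}U^T$ satisfies $m_H^2\Sigma=0$, and $U$ can be chosen to make it diagonal, too. With the standard expansion of the Einstein action~\cite{CD}, we obtain
\bea
\Lu_{\rm kin,mass}&=&-\frac14W_{\mu\nu}^TW^{\mu\nu}-\frac{1}{2\xi}(\nabla^\mu W_\mu)^T(\nabla^\nu W_\nu)-\frac12W_\mu^T\,\Sigma^T\Sigma\,W^\mu\nnb\\
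&&+\,\frac12\phi^T\left(\Box-\xi\,\Sigma\Sigma^T-m_H^2\right)\phi
+i\psi^\dagger\bar\sigma^\mu\nabla_\mu\psi-\frac12\left(\psi^TY\psi+{\rm h.c.}\right)\nnb\\
&&+\,\frac12\hat h^{\mu\nu}(\Box-2\kappa)\hat h_{\mu\nu}-\frac18h(\Box+6\kappa)h+\Big(1-\frac{1}{\xi_g}\Big)\cG_\mu\cG^\mu\,,\label{final}
\eea
where $\hat h_{\mu\nu}$ is the traceless part of $h_{\mu\nu}$. The symmetric matrix $Y$ is diagonalized by a unitary rotation of $\psi$. The non-vanishing entries of $\Sigma\Sigma^T$ and $m_W^2\equiv\Sigma^T\Sigma$ coincide, which is the claimed relation for the would-be Goldstone bosons.

\section{Ghosts and BRST symmetry} \label{sec:gs}

Our field redefinitions were covariant, so the gauge transformations have kept their original form. With Yang--Mills ghosts $N^a$ and diffeomorphism ghosts $\chi^\mu$, the BRST differential is the usual nilpotent one:
\bea
s\Phi^i&=&\chi^\mu\partial_\mu\Phi^i-N^at^i_a(\Phi)\,,\qquad
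sA^a_\mu=\pounds_\chi A^a_\mu+\partial_\mu N^a-f^{abc}A^b_\mu N^c\,,\nnb\\
sg_{\mu\nu}&=&\pounds_\chi g_{\mu\nu}\,,\qquad
sN^a=\chi^\mu\partial_\mu N^a+\frac12f^{abc}N^bN^c\,,\qquad
s\chi^\mu=\chi^\nu\partial_\nu\chi^\mu\,.
\eea
Here $\pounds_\chi$ is the Lie derivative. On the fermions, it is accompanied by the Lorentz rotation that restores the symmetric vierbein. For the antighosts we introduce auxiliary fields, with $s\bar N=B$, $s\bar\chi_\mu=b_\mu$ and $sB=sb_\mu=0$. The expression
\be
-s\left[\bar N^TJ\Big(\cG-\frac{\xi}{2}B\Big)+\bar\chi^\mu\Big(\cG_\mu-\frac{\xi_g}{4}b_\mu\Big)\right]
\ee
is BRST-invariant because $s^2=0$. Eliminating $B=\cG/\xi$ and $b_\mu=2\cG_\mu/\xi_g$ turns it into $\Lu_{GF}+\Lu_{FP}$, where
\bea
\Lu_{FP}&=&\bar N^aJ_{ab}\nabla^\mu\left(\partial_\mu N^b-f^{bcd}A^c_\mu N^d+\pounds_\chi A^b_\mu\right)\nnb\\
&&+\;\xi\,\bar N^at^i_aK_{ij}\left(\chi^\mu\partial_\mu\varphi^j-N^bt^j_b(v+\varphi)\right)\nnb\\
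&&+\;\frac{M_v}{2}\,\bar\chi^\mu\Big(\nabla^\nu\pounds_\chi g_{\mu\nu}-\frac12\nabla_\mu\,\bar g^{\rho\sigma}\pounds_\chi g_{\rho\sigma}\Big)\,.
\eea
We set $\eta=OJ^{\frac12}N$ and $\bar\eta=OJ^{\frac12}\bar N$, and absorb $M_v/2$ into $\bar\chi$. Using Eq.~\eqref{svd} and $\bar R_{\mu\nu}=3\kappa\bar g_{\mu\nu}$, we find
\be
\Lu_{FP}=\bar\eta^T\left(\Box-\xi\,m_W^2\right)\eta+\bar\chi^\mu(\Box+3\kappa)\chi_\mu+\mbox{(interactions)}\,.
\ee
The two ghost systems do not mix at the bilinear level, and the proof of Statement III is complete.

\section{Summary} \label{sec:sum}

We have shown that the $R_\xi$ construction of Ref.~\cite{MPRSZ} requires neither a linear realization of the gauge group, nor a small VEV, nor flat spacetime. A single covariant field redefinition leads to the Lagrangian~\eqref{normal}, whose bilinear terms have the standard form at each critical point of its potential. Higher-order operators affect them only through $V$, $K$, $J$, $Y$ and the effective Planck mass $M_v$.

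The same redefinition arranges all the interactions into fixed Lorentz structures multiplied by tensor fields on the scalar manifold. We have determined all the redundancies of this description. They come from the four currents in Eq.~\eqref{four}, and affect only one structure with more than three letters. Our analysis uses four-dimensional spinor identities, so loop calculations in dimensional regularization will need the usual evanescent operators in addition.

\appendix

\section{On-shell building blocks} \label{app:bb}

Properties (A1) and (A2) say that the letters form an exact set of fields in the sense of Penrose~\cite{PR}. We verify them here for the coupled system~\eqref{Lmin}.

Let $X$ be one of $D\Phi$, $\psi$, $F_L$, $C_L$ or their conjugates. With coefficients and conjugations suppressed, the EOM and Bianchi identities read
\bea
R_{\mu\nu}\,,~\nabla^\mu D_\mu\Phi&\sim&1+\psi^2+(D\Phi)^2+F^2+\psi\nabla\psi+\psi^2D\Phi\,,\qquad \nabla_{[\mu}D_{\nu]}\Phi\sim F\,,\nnb\\
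\nabla^\mu F_{L\,\mu\nu}&\sim&D\Phi+\psi^2+F\,D\Phi\,,\qquad
\bar\sigma^\mu\nabla_\mu\psi\sim\psi+\psi\,D\Phi\,,\nnb\\
\nabla^\mu C_{L\,\mu\nu\rho\sigma}&\sim&\nabla\,{\rm Ricci}\,.
\eea
Thus the Ricci tensor and every spinor contraction of $\nabla X$ are $\approx$ terms of lower type. This property is preserved by differentiation and by multiplication with other objects. A commutator of derivatives inserts a curvature, $F$ or $(D\Phi)^2$, so it also gives lower types.

A spinor $\nabla^kX$ differs from its symmetrization by terms with a contracted pair of indices. If one of these indices belongs to $X$, we commute the relevant derivative next to $X$, and use the above equations. If both belong to derivatives, we get derivatives of $\nabla^\mu\nabla_\mu X$ up to commutators. In turn, $\nabla^\mu\nabla_\mu X$ is a derivative of a contraction of $\nabla X$, again up to a commutator. This proves (A1).

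For (A2), it suffices to construct a formal power series solution of the EOM on which $\Phi$ and all the letters take arbitrarily prescribed values at $x=0$, with Grassmann values for the fermions. We write
\be
\Phi=\Phi_0+\sum_{n\ge1}\varphi_n\,,\qquad A=\sum_{n\ge1}A_n\,,\qquad g=g_{\rm flat}+\sum_{n\ge2}h_n\,,\qquad\psi=\sum_{n\ge0}\psi_n\,,
\ee
where the subscript is the degree in $x$. The terms are determined in the order $\psi_0$, $(\varphi_1,A_1)$, $\psi_1$, $(\varphi_2,A_2,h_2)$, $\psi_2,\ldots$. For $(\varphi_n,A_n,h_n)$ we impose the part of degree $n-2$ of the bosonic EOM, and for $\psi_n$ the part of degree $n-1$ of the fermionic one. Each of these is a free massless equation in flat space, with a polynomial source built from the earlier terms.

The scalar and fermion equations are solvable because the flat wave operator is surjective on polynomials. The Maxwell and Einstein sources are conserved. This follows from the parts of degree $n-3$ of the Noether identities, whose other terms contain only equations that have already been solved.

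Any conserved polynomial source admits a polynomial solution. By transposition, this is equivalent to the following assertion: if polynomials $A_\mu(p)$ or $h_{\mu\nu}(p)$ solve the free equation for all $p$, then $A_\mu=p_\mu\alpha$ or $h_{\mu\nu}=p_{(\mu}\alpha_{\nu)}$ with polynomial $\alpha$ or $\alpha_\nu$. The free equations directly give such expressions with $\alpha$ and $\alpha_\nu$ equal to polynomials divided by $p^2$. But $p_\mu\alpha$ and $p_\nu\alpha_\nu$ (no sum) are polynomials, and $p^2$ is irreducible. Hence the denominators cancel.

Finally, each letter at $x=0$ equals its linearization in one of the unknowns, plus a function of the earlier terms. We are free to add homogeneous solutions $(p\cdot x)^n$ times a polarization of definite helicity, with $p=\lambda\lt$, together with their conjugates in the case of real fields. They shift the letter by multiples of $\lambda\ldots\lambda\,\lt\ldots\lt$. Such products span the totally symmetric spinors, so any prescribed value can be reached.

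\section{Conserved forms} \label{app:cf}

Consider antisymmetric tensors of rank $q$ with components in $\cN$. Contraction with $P$ lowers $q$ by one and squares to zero. We denote the homology of this Koszul complex by $H_q(\cN)$. At each weight, the complex consists of finite-dimensional Lorentz representations. Thus covariant tensors are described by the invariant part of $H_q(\cN)$, and (B) is a statement about $q=1$.

We need one standard result (Ref.~\cite{BH}, Theorem 1.6.17 and Corollary 2.1.4). If four homogeneous polynomials of positive degree in a complex polynomial ring have a common zero set of codimension $c$, then their Koszul homology vanishes for $q>4-c$.\footnote{This criterion has also been applied to momentum conservation in eleven-dimensional supergravity~\cite{Mth}. For the general cohomological theory of conservation laws, see Ref.~\cite{BBH}.}

Let $S_n$ be the ring of all polynomials in $n$ pairs of spinors. We have $P=\lambda\lt^T$, where $\lambda$ and $\lt$ are now $2\times n$ matrices. The solutions of $P=0$ with $\lambda$ of rank $r$ form a set of dimension $r(2+n-r)+2(n-r)$. Maximizing over $r$, we get $c=2,3,4$ for $n=1$, $n=2$ and $n\ge3$, respectively. Therefore
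\be\label{van}
H_q(S_n)=0\qquad\mbox{for}\quad n\ge1\,,\quad q\ge1\,,\quad q+n\ge4\,.
\ee
The same holds for any subspace of $S_n$ with fixed helicities, because it is a direct summand of the complex.

We still have to exclude the undifferentiated scalars. Let $\cN_0'$ be $\cN_0$ with the constants added. Evaluation at zero gives an exact sequence $0\to\cN_0\to\cN_0'\to\mathbb C\to0$. Taking tensor products, we get an exact sequence
\be
0\to\cN\to{\mathcal C}^0\to{\mathcal C}^1\to\ldots\to{\mathcal C}^n\to0\,,
\ee
whose maps commute with $P$. Here ${\mathcal C}^l$ is a sum over all choices of $l$ scalar labels whose spinors are set to zero, and each term is a fixed-helicity subspace of $S_{n-l}$. We split this sequence into short exact ones. Their long exact homology sequences imply
\be
\dim H_q(\cN)\le\sum_{l=0}^n\dim H_{q+l}({\mathcal C}^l)\,.
\ee

Let $q\ge1$ and $q+n\ge4$. By Eq.~\eqref{van}, only $l=n$ can contribute. This requires all the letters to be scalar ones. Then ${\mathcal C}^n=\mathbb C$ with $P=0$, and $H_{q+n}(\mathbb C)$ is the space of constant $(q+n)$-forms. Hence $H_q(\cN)$ vanishes unless $q+n=4$, in which case it is at most one-dimensional. It is spanned by
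\be\label{eps}
\varepsilon^{\mu_1\ldots\mu_q\nu_1\ldots\nu_n}\,p_{1\nu_1}\ldots p_{n\nu_n}\,.
\ee
Indeed, this tensor is annihilated by $P$, and it is not a boundary because it has the smallest weight in $\cN$. For $q=1$ it is the $\omega$ current, and we have proved (B) for all $n\ge3$.

For $n=1$, the remaining ranks are $q=1$ and $q=2$. The only letters in these representations are $D_\mu\Phi$, which gives the $\zeta$ current, and $F_L$ with its conjugate.

The last case is $n=2$, $q=1$. Vectors are spanned by $\lambda_i\lt_j\,\mm$ with $\mm=\ab{12}^a[12]^b$. Up to non-zero factors, contraction with $P$ acts on self-dual two-forms as
\be\label{bd}
\lambda_1\lambda_1\mapsto\lambda_1\lt_2\ab{12}\,,\qquad
\lambda_1\lambda_2+\lambda_2\lambda_1\mapsto(p_1-p_2)\ab{12}\,,
\ee
and similarly on anti-self-dual ones. If the helicities are equal, the vector is $(x\,p_1+y\,p_2)\,\mm$ with $\mm\ne1$. It is conserved only for $x=-y$, and is then a boundary by the second formula or its conjugate. Otherwise, it is $\lambda_1\lt_2\,\mm$ after relabelling. For $a+b\ge2$, this is the image of $\lambda_1\lambda_1\,\mm/\ab{12}$ or of $\lt_2\lt_2\,\mm/[12]$, which still involve both labels. The cases $(a,b)=(0,0)$, $(1,0)$ and $(0,1)$ are the $u$ current, the $\rho$ current and its conjugate. This completes the proof of (B).

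The calculation also settles the Hilbert series question mentioned in Section~\ref{sec:intro}. In Ref.~\cite{HLMM}, the series is written as $H_0+\Delta H$. The group integral $H_0$ is the Euler characteristic of the invariant part of the above complex. The correction $\Delta H$ is an alternating sum over its homology with $q\ge1$, called there the co-closed but not co-exact forms. A $q$-form of dimension $\Delta$ contributes at dimension $\Delta+q$. Goldstone bosons are described by $\cN_0$, with $D\Phi$ of dimension one. It was conjectured that their $\Delta H$ has no terms above dimension four (see Section 3.1 of Ref.~\cite{GrafChPT}).

We have shown that the invariant homology is spanned by the tensors~\eqref{eps}, $D^\mu\Phi$, $\psi^\dagger\bar\sigma^\mu\psi$, $F_L^{\mu\nu}D_\nu\Phi$, $F_L^{\mu\nu}$ and their conjugates. All of them have $\Delta+q\le4$. Projecting onto internal singlets and imposing the statistics commute with taking homology. The conjecture therefore holds in four spacetime dimensions, even in the presence of fermions, gauge bosons and gravitons.

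Ref.~\cite{GrafChPT} makes the analogous conjecture for the mesonic chiral Lagrangian, which contains external sources that obey no EOM. The derivatives of a scalar source form the ring ${\mathcal R}=\mathbb C[p]$ with an unconstrained momentum. For any other factors $\cN'$, the product ${\mathcal R}\otimes\cN'$ is free over $\mathbb C[P]$, and has no homology for $q\ge1$. The derivatives of a field strength subject only to the Bianchi identity form a space $\cN_F$ that fits into the exact sequence $0\to\cN_F\to{\mathcal R}^4\to{\mathcal R}\to\mathbb C\to0$. Hence $H_q(\cN_F\otimes\cN')\simeq H_{q+2}(\cN')$ for $q\ge1$. This isomorphism respects the Lorentz action and $\Delta+q$. Removing the field strengths one by one, we conclude that $\Delta H$ vanishes beyond the chiral order $p^4$.

\section{Electroweak examples} \label{app:ew}

In the SMEFT, $\cM=\mathbb R^4$, and $J_0$ and $\theta_0$ are constant. For $n\ge0$, consider the invariant three-forms
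\be
\omega_n=\frac{(\Phi^T\Phi)^n}{3!}\,\varepsilon_{ijkl}\,\Phi^i\,d\Phi^j\wedge d\Phi^k\wedge d\Phi^l\,.
\ee
Up to a total derivative, Eq.~\eqref{omega} gives
\be\label{smeft}
F^a\wedge(\iota_{t_a}\omega_n)(D\Phi)=-(2n+4)\,(\Phi^T\Phi)^n\,D\Phi^1\wedge D\Phi^2\wedge D\Phi^3\wedge D\Phi^4\,.
\ee
The l.h.s.\ is an operator of dimension $8+2n$ in the class $k_{aij}$. It is CP-odd, since conjugating the Higgs doublet preserves the orientation of $\mathbb R^4$, while parity reverses that of spacetime.

This operator is not redundant. By Statement II(a) and Eqs.~\eqref{rho} and~\eqref{omega}, a redundant operator of this class has $k_a$ equal to a combination of $d\rho_a$ and $\iota_{t_a}\omega$ with $d\omega=0$. Both are closed two-forms, whereas $d\,\iota_{t_a}\omega_n=-\iota_{t_a}d\omega_n\ne0$. Nevertheless, Eq.~\eqref{smeft} shows that it has no vertex with fewer than four legs. The geometric SMEFT assigns six operators of this class to the three-point sector at dimension eight, and eight at each higher even dimension~\cite{geo,AM}. Using Eq.~\eqref{smeft}, these numbers drop to five and seven.

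As a check of Statement II(b), let us count the parameters of the two- and three-point functions in the bosonic electroweak chiral Lagrangian, without the Higgs boson or gravity. Here $\cM=\cV=S^3$ and $m=4$, and we take the Standard Model gauge kinetic terms in $\Lu_0$. A coefficient is determined by its value at one point, which must be invariant under $U(1)_{em}$. The gauge indices take the values $A,Z,W^\pm$, and the tangent ones $\pi^0,\pi^\pm$. The tensors $K$, $J$, $\theta$, $k_{aij}$ and $z_{abc}$ thus contain $2+4+4+8+4=22$ real parameters.

The only $\zeta$ current is the conserved hypercharge current, which has no effect. The tensor $\rho$ has four complex components. Three of them shift the $AZ$, $ZZ$ and $W^+W^-$ entries of $J$ and $\theta$ independently, through the second term in Eq.~\eqref{rho}. The fourth is $\rho_{ai}=\partial_in_a$, where $n_a(\Phi)$ is the unit $SU(2)$ triplet. On shell, its current differs from $\nabla_\nu(n_aF_L^{a\,\mu\nu})$ by a multiple of the $\zeta$ current, so it is conserved. Finally, $\omega$ is a multiple of the volume form of $S^3$, and shifts $k_{aij}$ alone.

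We are left with $22-6-1=15$ parameters. One of them is the electromagnetic vacuum angle, which is invisible in perturbation theory. The other 14 agree in number with $e$, $M_W$, $M_Z$, the seven $WWZ$ couplings and the four free on-shell $WW\gamma$ couplings of Ref.~\cite{HPZH}. Without the $\omega$ current, the count would be too large by one.

\end{document}
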